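\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Xn}{X^{[n]}}
\newcommand{\Xnn}{X^{[n,n+1]}}
\newcommand{\Zn}{{\mathcal Z}_n}
\newcommand{\OO}{\mathcal O}
\newcommand{\orbsym}{H^*_{\mathrm{orb}}(X^n/S_n)}
\newcommand{\vac}{|0\rangle}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\la}{\lambda}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\pr}{\mathrm{pr}}

\numberwithin{equation}{section}

\begin{document}

\title[Hilbert schemes and symmetric products: one recursion]
 {Hilbert schemes and symmetric products:\\ one recursion}
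\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a projective surface whose canonical class is numerically
trivial. We give a short proof that the Nakajima basis identifies the
rational cohomology ring of the Hilbert scheme $\Xn$ with the signed
orbifold cohomology ring $\orbsym$, and that the signs can be removed
over $\C$. The integrals of tautological classes in the two rings
are shown to obey the same recursion in $n$. Poincar\'e duality and a
count of dimensions then give the isomorphism. We use neither the
Heisenberg commutation relations, nor Lehn's formula for the boundary
operator, nor any prior knowledge of ring generators of $H^*(\Xn)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hilbert scheme $\Xn$ of $n$ points on a projective surface $X$
resolves the symmetric product $X^n/S_n$ crepantly, and its topology
reflects the combinatorics of the symmetric group. G\"ottsche
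\cite{Got} computed its Betti numbers, and Nakajima and Grojnowski
\cite{Nak, Gro} produced a basis of $H^*(\Xn)$ indexed by partitions
whose parts carry cohomology classes of $X$. The orbifold cohomology
$\orbsym$ of Chen and Ruan \cite{CR} has a basis indexed by the same
data. When the canonical class $K$ is numerically trivial, matching
the two bases gives a ring isomorphism, after a change of signs in
the orbifold product. This theorem, which confirms a form of a
conjecture of Ruan \cite{Ru}, is due to Lehn and Sorger \cite{LS}
together with Fantechi and G\"ottsche \cite{FG} and Uribe \cite{Uri}.
Qin and Wang \cite[Sect.~5.3]{QW} gave a more direct proof, based on
their discovery that the power sums of Jucys--Murphy elements play
the role of tautological Chern characters. They also observed that no
signs are needed over $\C$.

The proofs in \cite{LS, QW} compare operators on a Fock space. They
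rest on the Heisenberg commutation relations, on the main theorem of
Lehn \cite{Lehn} expressing the boundary operator through the
Heisenberg operators, and on the ring generators found by Li, Qin and
Wang \cite{LQW}. Lehn's theorem also underlies the description of the
ring for general $K$ in \cite{CG}; another proof of it, valid in Chow
groups, is given in \cite{MN}. For general $K$ the comparison with
the orbifold ring requires quantum corrections. It was carried out by
Li and Qin \cite{LQ} for simply connected surfaces, and recently by
Nesterov \cite{Nes} for all surfaces, by a wall-crossing which
reduces the problem to the equivariant Gromov--Witten theory of the
Hilbert schemes of $\C^2$.

Our aim is to prove the isomorphism, in the explicit form given in
\cite{QW}, without these tools. We compare integrals in place of
operators, so we never need a formula for the product of a
tautological class with a Nakajima class.

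In more detail, the argument runs as follows. Ellingsrud, G\"ottsche
and Lehn \cite{EGL} reduce a tautological integral on $X^{[n+1]}$ to
one on $\Xn\times X$, by pulling back to the nested Hilbert scheme
and pushing down. On the orbifold side there is an obvious analogue
of pushing down: discard the permutations which move $n+1$. A few
lines of algebra with the resolvent of a Jucys--Murphy element show
that the two operations are given by the same formula when $K=0$.
Hence all tautological integrals agree. The orbifold ring is easily
seen to be generated by its tautological classes, so Poincar\'e
duality makes it a quotient of a subring of $H^*(\Xn)$. The two rings
have the same dimension, and so they are isomorphic. One multiplicity
computation identifies the isomorphism on the Nakajima basis.

Besides the construction of the orbifold ring, we quote G\"ottsche's
formula, Brian\c{c}on's theorem, and the standard description of the
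nested Hilbert scheme. These hold for every surface, and they are
also needed for the proofs in \cite{LS, QW}. The classes
$O^k(\alpha,n)$ and the idea of matching them with Chern characters
are taken from \cite{QW}, but no result of \cite{Lehn, LQW, LS, QW}
is assumed. The individual computations have precedents, which we
record in Remarks~\ref{rem:ES}, \ref{rem:Kerov} and~\ref{rem:FH}. Our
contribution is the comparison of the two recursions and the
deduction of the theorem from it.

Sect.~\ref{sec:hilb} treats the Hilbert schemes, and
Sect.~\ref{sec:orb} establishes the parallel statements for the
symmetric products. The isomorphism is stated and proved in
Sect.~\ref{sec:iso}. Sect.~\ref{sec:open} contains two questions and
a table of the correspondence.

\medskip
{\bf Convention.} Throughout, $X$ is a smooth connected complex
projective surface with numerically trivial canonical class, and $e$
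is its Euler class. Coefficients are rational except in
Corollary~\ref{cor:complex}, and $A=H^*(X)$. Thus $e^2=0$ and
$\td(X)=1+e/12$ in $A$. Tensor products and symmetric powers are
taken in the graded sense. Expressions in the variable $u$ are
expanded as power series in $u^{-1}$.

\section{The recursion for Hilbert schemes} \label{sec:hilb}

\subsection{The Nakajima classes}

Write $H_n=H^*(\Xn)$, and let $\pi:\Xn\to X^n/S_n$ be the
Hilbert--Chow morphism. G\"ottsche's formula \cite{Got} gives
\begin{equation} \label{eq:gottsche}
 \sum_{n\ge0}\dim H_n\; q^n
 =\prod_{m\ge1}\frac{(1+q^m)^{\dim A^{\rm odd}}}
                    {(1-q^m)^{\dim A^{\rm even}}}.
\end{equation}
By Brian\c{c}on's theorem \cite{Bri}, the subschemes of length $m$
supported at a given point form an irreducible variety of dimension
$m-1$, in which the curvilinear subschemes (those lying locally on a
smooth curve) are open and dense.

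For $k>0$, the triples $(\zeta',x,\zeta)\in X^{[m+k]}\times X\times
X^{[m]}$ with $\zeta\subset\zeta'$ and $\pi(\zeta')=\pi(\zeta)+kx$
form a closed set $Q$ of dimension $2m+k+1$. The creation operator
$\fa_{-k}(\alpha):H_m\to H_{m+k}$ of \cite{Nak} sends $v$ to
$\pr_{1*}([Q]\cdot\pr_2^*\alpha\cdot\pr_3^*v)$. Let
$\la=(\la_1,\dots,\la_l)$ be a composition of $n$, that is, a
sequence of positive integers with sum $n$. Define a linear map
$\fa_\la:A^{\otimes l}\to H_n$ by
\[
 \fa_\la(\alpha_1\otimes\cdots\otimes\alpha_l)
 =\fa_{-\la_1}(\alpha_1)\cdots\fa_{-\la_l}(\alpha_l)\vac,
 \qquad \vac=1\in H_0.
\]

We recall the usual description of $\fa_\la$ by a single
correspondence. Put
\[
 \Gamma_\la=\Big\{(\zeta,x_1,\dots,x_l)\in\Xn\times X^l \;\Big|\;
 \pi(\zeta)=\sum_i\la_ix_i\Big\}.
\]
By Brian\c{c}on's theorem, the locus where the $x_i$ take exactly $j$
values has dimension $n+j$, and it is irreducible for $j=l$. So
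$\Gamma_\la$ has exactly one component of the top dimension $n+l$. We
denote its class by $[\Gamma_\la]$. Then
\begin{equation} \label{eq:gamma}
 \fa_\la(a)=\pr_{1*}([\Gamma_\la]\cdot\pr_2^*a).
\end{equation}
Indeed, the composite of the $l$ correspondences $[Q]$ is a cycle
class of dimension $n+l$ supported on $\Gamma_\la$, hence a multiple
of $[\Gamma_\la]$. Where the $x_i$ are distinct, the Hilbert schemes
involved split locally as products and the intersections are
generically transverse. So the multiple is $1$.

\subsection{The nested Hilbert scheme}

Let $\Zn\subset\Xn\times X$ be the universal subscheme. Let $\Xnn$ be
the variety of pairs $\zeta\subset\zeta'$ of lengths $n$ and $n+1$,
with the maps
\[
 \Xn\times X\xleftarrow{\ \sigma=(\phi,\rho)\ }\Xnn
 \xrightarrow{\ \psi\ }X^{[n+1]}.
\]
Here $\phi$ and $\psi$ are the projections, and $\rho$ gives the
point at which $\zeta$ and $\zeta'$ differ. We use the following
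facts from \cite[Sect.~2]{ES} and \cite[Sect.~1]{EGL}.

The variety $\Xnn$ is smooth and irreducible of dimension $2n+2$, and
$\psi$ is generically finite of degree $n+1$. The map $\sigma$ is the
projectivization of the ideal sheaf of $\Zn$, and is also the blow-up
along $\Zn$. Its exceptional divisor $E$ is a $\mathbb P^1$-bundle
over the open part of $\Zn$ where $\zeta$ is a local complete
intersection. Put $\mathcal L=\OO(-E)$ and $y=c_1(\mathcal L)$. On
$\Xnn\times X$ there is an exact sequence
\begin{equation} \label{eq:exact}
 0\to\mathcal L\otimes(\rho\times1)^*\OO_\Delta
 \to(\psi\times1)^*\OO_{\mathcal Z_{n+1}}
 \to(\phi\times1)^*\OO_{\Zn}\to0,
\end{equation}
where $\Delta\subset X\times X$ is the diagonal. Finally, the
projective bundle formula, applied to a two-term locally free
resolution of the ideal sheaf, gives \cite[Lemma~1.1]{EGL}
\begin{equation} \label{eq:segre}
 \sigma_*(y^j)=(-1)^jc_j(\OO_{\Zn}),\qquad j\ge0.
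\end{equation}

For $k\ge0$, define $\fe_k:H_n\otimes A\to H_{n+1}$ and
$\ff_k:H_{n+1}\to H_n\otimes A$ by
\[
 \fe_k(v)=\psi_*(y^k\cdot\sigma^*v),\qquad
 \ff_k(w)=\sigma_*(\psi^*w\cdot y^k).
\]
By the projection formula,
\begin{equation} \label{eq:adjoint}
 \int w\cdot\fe_k(v)=\int\ff_k(w)\cdot v,\qquad \fe_0(1)=n+1.
\end{equation}

\subsection{The classes $G^k(\alpha,n)$}

Write
\[
 \ch(\OO_{\Zn})\cdot\pr_2^*\td(X)=\sum_{k\ge0}\frac{\mathbf G^k}{k!},
 \qquad \mathbf G^k\in H^{2k+4}(\Xn\times X).
\]
The tautological classes are
$G^k(\alpha,n)=\pr_{1*}(\mathbf G^k\cdot\pr_2^*\alpha)\in H_n$, for
$\alpha\in A$. We also set
\[
 \kappa_k=(k+1)\,u^{-k-2}-\frac12\binom{k+3}{3}\,e\,u^{-k-4}
 \in A[u^{-1}],
\]
so that, for an indeterminate $Y$,
\begin{equation} \label{eq:kappa}
 \sum_{k\ge0}\kappa_kY^k=\frac1{(u-Y)^2}-\frac{e}{2(u-Y)^4}.
\end{equation}
In a tensor product, $e$ and $\kappa_k$ are placed in the last
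factor.

\begin{proposition} \label{hilb:rec}
For $n,k\ge0$ and $\alpha\in A$, we have
\begin{align}
 \psi^*G^k(\alpha,n+1)&=\phi^*G^k(\alpha,n)+y^k\rho^*\alpha,
   \label{hilb:pull}\\
 \sigma_*\frac1{u-y}
   &=\frac1u\exp\Big(-\sum_{k\ge0}\kappa_k\mathbf G^k\Big).
   \label{hilb:push}
\end{align}
\end{proposition}

\begin{proof}
Take Chern characters in (\ref{eq:exact}); they commute with the
pullbacks because the three families are flat. By
Grothendieck--Riemann--Roch,
$\ch(\OO_\Delta)\cdot\pr_2^*\td(X)=[\Delta]$. So multiplying by
$\pr_2^*(\td(X)\alpha)$ and integrating over $X$ gives
(\ref{hilb:pull}).

By (\ref{eq:segre}) and Newton's identities,
\[
 \sigma_*\frac1{u-y}
 =\frac1u\exp\Big(-\sum_{m\ge1}(m-1)!\,\ch_m(\OO_{\Zn})\,u^{-m}\Big).
\]
Since $\ch(\OO_{\Zn})=(1-e/12)\sum_k\mathbf G^k/k!$, the coefficient
of $\mathbf G^k$ in the sum over $m$ is
\[
 \frac{(k+1)!}{k!}\,u^{-k-2}-\frac{(k+3)!}{12\,k!}\,e\,u^{-k-4}
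 =\kappa_k. \qedhere
\]
\end{proof}

This computation is the only place where the hypothesis on $K$ is
used.

\subsection{Adding a point to a Nakajima class}

Let $\la+\epsilon_i$ denote the composition obtained from $\la$ by
adding $1$ to its $i$-th part.

\begin{proposition} \label{hilb:add}
For a composition $\la$ of $n$ with $l$ parts, $a\in A^{\otimes l}$
and $\alpha\in A$, we have
\[
 \fe_0(\fa_\la(a)\otimes\alpha)=\fa_{(\la,1)}(a\otimes\alpha),\qquad
 \fe_1(\fa_\la(a)\otimes1)=-\sum_{i=1}^l\la_i\,\fa_{\la+\epsilon_i}(a).
\]
\end{proposition}

\begin{proof}
The operators $\fe_0$ and $\fa_{-1}$ are defined by the same
correspondence. This gives the first formula, since (\ref{eq:gamma})
is compatible with permuting the parts of a composition.

By (\ref{eq:gamma}), the map $a\mapsto-\fe_1(\fa_\la(a)\otimes1)$ is
given by the composite of the correspondences $[\Gamma_\la]$ and
$[E]$. This composite is the image in $X^{[n+1]}\times X^l$ of the
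intersection class on $W=E\times_{\Xn}\Gamma_\la$, a class of
dimension $(2n+1)+(n+l)-2n=n+1+l$. On $E$ the added point lies in the
support of $\zeta$, so $W$ maps into
$\bigcup_i\Gamma_{\la+\epsilon_i}$. For dimension reasons the
composite equals $\sum_im_i[\Gamma_{\la+\epsilon_i}]$ for some
integers $m_i$.

We compute $m_i$ over the open set $U\subset X^{[n+1]}\times X^l$
where $\zeta'$ is curvilinear and the $x_j$ are distinct. It meets
the top component of every $\Gamma_{\la+\epsilon_i}$. A curvilinear
$\zeta'$ has exactly one subscheme $\zeta$ of colength one at each
point of its support. So over $U$ the scheme $W$ maps bijectively
onto the disjoint union of the sets $\Gamma_{\la+\epsilon_i}\cap U$.
Each such $\zeta$ is a local complete intersection. At these points
the map $E\to\Zn\to\Xn$ is therefore flat, being a $\mathbb
P^1$-bundle followed by a finite flat map, and the intersection class
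is the fundamental cycle of $W$. The multiplicity of its $i$-th
component is that of $\Zn\times_{\Xn}\Gamma_\la$ along the section
$x=x_i$, which is the length of $\zeta$ at $x_i$. Hence $m_i=\la_i$.
\end{proof}

\begin{remark} \label{rem:ES}
For $l=1$ this multiplicity computation is due to Ellingsrud and
Str{\o}mme \cite[Sect.~2]{ES}. In operator language the second
formula is a special case of Lehn's commutation relations
\cite{Lehn}, one in which the canonical class does not appear.
\end{remark}

\section{The recursion for symmetric products} \label{sec:orb}

\subsection{The signed orbifold product}

We recall the construction in \cite[Sect.~1]{FG}. Let $M=X^n$. For
$g\in S_n$, let $|g|$ be $n$ minus the number of cycles of $g$; this
is the age of $g$. The fixed locus $M^g$ is a product of copies of
$X$, one for each cycle. Put
\[
 B_n=\bigoplus_{g\in S_n}H^*(M^g),\qquad C_n=B_n^{S_n}=\orbsym.
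\]
We write $a_g$ for the class $a$ in the summand indexed by $g$, and
give it the degree $\deg a+2|g|$. The action is
$h(a_g)=(h_*a)_{hgh^{-1}}$. The orbifold product is
\[
 a_g\circ b_h
 =\iota_*\big(a|_{M^{g,h}}\cdot b|_{M^{g,h}}\cdot c(g,h)\big)_{gh}.
\]
Here $\iota$ is the inclusion of $M^{g,h}=M^g\cap M^h$ in $M^{gh}$,
and $c(g,h)$ is the top Chern class of the obstruction bundle, which
has rank $|g|+|h|-|gh|-\operatorname{codim}\iota$. The {\em signed}
product, denoted by $\circ_{-1}$ in \cite{QW}, is
\[
 a_g\,b_h=(-1)^{(|g|+|h|-|gh|)/2}\,a_g\circ b_h.
\]
Both products are associative, graded and $S_n$-equivariant. We use
the signed product until Corollary~\ref{cor:complex}. For $b\in B_n$,
let $\int b$ be $1/n!$ times the integral over $X^n$ of the identity
component of $b$.

Let $t_{ij}$ be the class $1$ in the summand of the transposition
$(i\,j)$. In the identity summand $H^*(X^n)$, let $\alpha^{(i)}$ be
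the pullback of $\alpha\in A$ from the $i$-th factor, and let
$\Delta_{ij}$ be the class of the diagonal $x_i=x_j$. We need only
the following four properties.

\begin{enumerate}
\item[(B1)] If $|gh|=|g|+|h|$, then $M^{g,h}=M^{gh}$ and
$a_gb_h=(a|_{M^{gh}}\cdot b|_{M^{gh}})_{gh}$. In particular the
identity summand is central in the graded sense.

\item[(B2)] We have $t_{ij}^2=-\Delta_{ij}$, and
$t_{ij}\,b=s(b)\,t_{ij}$ for $s=(i\,j)$ and all $b\in B_n$.

\item[(B3)] The summands of $B_{n+1}$ indexed by $S_n$ form a
subalgebra, equal to $B_n\otimes A$. The projection
$T:B_{n+1}\to B_n\otimes A$ which discards the other summands is an
$S_n$-equivariant map of $B_n\otimes A$-bimodules.

\item[(B4)] The pairing $\int bb'$ is nondegenerate on $C_n$.
\end{enumerate}

Property (B1) holds because a rank cannot be negative. If $s$ is a
transposition, the rank formula also gives $c(s,h)=c(h,s)=1$ for all
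$h$: either (B1) applies, or $|sh|=|h|-1$ and $\iota$ has codimension
$2$. This proves (B2), since $s$ acts trivially on $M^{s,h}$.
Property (B3) holds because a factor on which the group acts
trivially does not contribute to the obstruction bundle
\cite[Sect.~1]{FG}. For (B4), the pairing on $B_n$ matches the
summands of $g$ and $g^{-1}$ by a nonzero multiple of the Poincar\'e
pairing of $M^g$. It is $S_n$-invariant, so it stays nondegenerate on
the invariants.

Define $\fe_k:C_n\otimes A\to C_{n+1}$ and
$\ff_k:C_{n+1}\to C_n\otimes A$ by
\[
 \fe_k(v)=\frac1{n!}\sum_{h\in S_{n+1}}h(y_{n+1}^k\,v),\qquad
 \ff_k(w)=T(w\,y_{n+1}^k),\qquad\text{where }\;
 y_i=-\sum_{j<i}t_{ji}.
\]
The identities (\ref{eq:adjoint}) hold for these operators as well.
Indeed, both integrals equal $1/n!$ times the integral over $X^{n+1}$
of the identity component of $w\,y_{n+1}^k\,v$.

\subsection{The resolvent of a Jucys--Murphy element}

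The $y_i$ are the negatives of the Jucys--Murphy elements. By (B2),
an $S_m$-invariant element commutes with $y_1,\dots,y_m$. In
particular the $y_i$ commute with each other. Following \cite{QW},
put
\[
 O^k(\alpha,n)=\sum_{i=1}^ny_i^k\,\alpha^{(i)}\in B_n.
\]
Let $\mathbf O^k=\sum_{i=1}^ny_i^k\,\Delta_{i,n+1}\in B_n\otimes A$.
Then $O^k(\alpha,n)$ is obtained from $\mathbf O^k$ by multiplying by
$1\otimes\alpha$ and integrating over the last factor, just as
$G^k(\alpha,n)$ is obtained from $\mathbf G^k$.

\begin{proposition} \label{orb:rec}
The classes $O^k(\alpha,n)$ lie in $C_n$, and
\begin{align}
 O^k(\alpha,n+1)&=O^k(\alpha,n)\otimes1+y_{n+1}^k\,(1\otimes\alpha),
   \label{orb:pull}\\
 T\Big(\frac1{u-y_{n+1}}\Big)
   &=\frac1u\exp\Big(-\sum_{k\ge0}\kappa_k\mathbf O^k\Big).
   \label{orb:push}
\end{align}
\end{proposition}

\begin{proof}
Formula (\ref{orb:pull}) holds by definition. For $0\le m\le n$, put
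\[
 R_m=\Big(u+\sum_{j\le m}t_{j,n+1}\Big)^{-1},
\]
so that $R_0=u^{-1}$ and $R_n=(u-y_{n+1})^{-1}$. Fix $m\ge1$, and
write $t=t_{m,n+1}$, $\Delta=\Delta_{m,n+1}$ and $r=(u-y_m)^{-1}$.
The transposition $(m\ n{+}1)$ exchanges $r$ and $R_{m-1}$, so
$tR_{m-1}=rt$ and $R_{m-1}t=tr$ by (B2). Also $R_m$ is
$S_m$-invariant, so it commutes with $r$. Therefore
\[
 R_{m-1}-R_m=R_m\,t\,R_{m-1}=r\,R_m\,t.
\]
Multiplying on the right by $t$ gives $R_mt=tr+\Delta\,rR_m$.
Substituting this back, we find
\[
 R_{m-1}=(1+\Delta\,r^2)R_m+rtr.
\]
By (B3) we have $T(rtr)=rT(t)r=0$, and so
$T(R_{m-1})=(1+\Delta r^2)\,T(R_m)$. It follows that
\begin{equation} \label{eq:kerov}
 T\Big(\frac1{u-y_{n+1}}\Big)
 =\frac1u\prod_{m=1}^n
   \Big(1+\frac{\Delta_{m,n+1}}{(u-y_m)^2}\Big)^{-1}.
\end{equation}
Since $\Delta^2=e\Delta$ and $\Delta^3=0$, we have
$\log(1+\Delta r^2)=\Delta\,(r^2-\frac e2r^4)$. Now (\ref{eq:kappa})
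turns (\ref{eq:kerov}) into (\ref{orb:push}).

The left side of (\ref{orb:push}) is $S_n$-invariant, hence so is
$\sum_k\kappa_k\mathbf O^k$. The coefficient of $u^{-k-2}$ in this
sum is $(k+1)\mathbf O^k$, plus a multiple of $e\,\mathbf O^{k-2}$
when $k\ge2$. By induction every $\mathbf O^k$ is invariant, and thus
so is every $O^k(\alpha,n)$.
\end{proof}

\begin{remark} \label{rem:Kerov}
In the group algebra of $S_{n+1}$, where $-\Delta$ is replaced by
$1$, formula (\ref{eq:kerov}) is Biane's description of Kerov's
transition measure \cite{Bia}. The step from $m-1$ to $m$ is a
version of the bubble slide relation in Heisenberg categories; see
\cite{Kho}, and \cite{Sav, BSW} for Frobenius algebras.
\end{remark}

\subsection{Adding a point to a permutation}

Let $\la$ be a composition of $n$ with $l$ parts. Choose $g\in S_n$
with cycles of lengths $\la_1,\dots,\la_l$, listed in this order.
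This identifies $H^*(M^g)$ with $A^{\otimes l}$, and we put
\[
 \fp_\la(a)=\sum_{h\in S_n}h(a_g),\qquad a\in A^{\otimes l}.
\]
The creation operator $\fp_{-k}(\alpha)$ of \cite{QW} sends $v\in
C_m$ to the induced class
$\frac1{k!\,m!}\sum_{h\in S_{k+m}}h(\fp_{(k)}(\alpha)\otimes v)$.
Thus
\[
 \fp_\la(\alpha_1\otimes\cdots\otimes\alpha_l)
 =\fp_{-\la_1}(\alpha_1)\cdots\fp_{-\la_l}(\alpha_l)\vac.
\]
These classes span $C_n$. The conjugacy class with $n_m$ cycles of
length $m$, for each $m$, contributes the summand
$\bigotimes_m\operatorname{Sym}^{n_m}A$ to $C_n$. Hence
(\ref{eq:gottsche}) says that
\begin{equation} \label{eq:dim}
 \dim C_n=\dim H_n.
\end{equation}

\begin{proposition} \label{orb:add}
For $a\in A^{\otimes l}$ and $\alpha\in A$, we have
\[
 \fe_0(\fp_\la(a)\otimes\alpha)=\fp_{(\la,1)}(a\otimes\alpha),\qquad
 \fe_1(\fp_\la(a)\otimes1)=-\sum_{i=1}^l\la_i\,\fp_{\la+\epsilon_i}(a).
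\]
\end{proposition}

\begin{proof}
As $y_{n+1}$ is $S_n$-invariant, we have
\[
 \fe_k(\fp_\la(a)\otimes\alpha)
 =\sum_{h\in S_{n+1}}h\big(y_{n+1}^k\,(a_g\otimes\alpha)\big).
\]
For $k=0$ this is the first formula. By (B1), multiplying
$a_g\otimes1$ by $t_{j,n+1}$ inserts $n+1$ into the cycle containing
$j$ and leaves $a$ unchanged. The $i$-th cycle contains $\la_i$
indices $j$, which gives the second formula.
\end{proof}

\subsection{Generators of the orbifold ring}

\begin{proposition} \label{orb:gen}
The classes $O^k(\alpha,n)$, for $0\le k<n$ and $\alpha\in A$,
generate the algebra $C_n$.
\end{proposition}

\begin{proof}
For $I\subset\{1,\dots,n\}$, let $B_I\subset B_n$ be the copy of the
subalgebra $B_{|I|}\otimes1$ on the indices in $I$. Put
$F_m=\sum_{|I|\le m}B_I$. Then $F_0=\Q$ and $F_n=B_n$, and
$B_IB_J\subset B_{I\cup J}$ gives $F_mF_{m'}\subset F_{m+m'}$. We
show by induction on $m\le n$ that $F_m\cap C_n$ lies in the
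subalgebra generated by the given classes.

Let $N_k(\alpha)\in F_k$ be the sum of all cycles of length $k$, each
carrying the class $\alpha$. Expand
\[
 (-1)^{k-1}O^{k-1}(\alpha,n)=\sum_i\ \sum_{j_1,\dots,j_{k-1}<i}
 t_{j_1i}\cdots t_{j_{k-1}i}\,\alpha^{(i)}.
\]
The terms with a repeated index lie in $F_{k-1}$. By (B1), the other
terms give each $k$-cycle with largest entry $i$ exactly once. Hence
$O^{k-1}(\alpha,n)\equiv\pm N_k(\alpha)$ modulo $F_{k-1}$.

By averaging, $F_m\cap C_n$ is spanned by the classes
$b=\sum_{h\in S_n}h(a_g\otimes1)$, where $g\in S_m$ has cycles of
lengths $\la_1,\dots,\la_l$ and
$a=\alpha_1\otimes\cdots\otimes\alpha_l$. In the product
$N_{\la_1}(\alpha_1)\cdots N_{\la_l}(\alpha_l)$, the terms in which
two cycles overlap lie in $F_{m-1}$. The remaining terms are permuted
transitively by $S_n$, so their sum is $cb$ for some rational $c>0$.
Therefore
\[
 O^{\la_1-1}(\alpha_1,n)\cdots O^{\la_l-1}(\alpha_l,n)\mp cb
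 \in F_{m-1}\cap C_n,
\]
which completes the induction.
\end{proof}

\begin{remark} \label{rem:FH}
This is the signed version of \cite[Theorem~4.1(i)]{QW}, which is
obtained there from the vertex operator calculus. The method of
filtering by the number of indices involved is classical for the
center of the group algebra of $S_n$; compare \cite{FH}.
\end{remark}

\section{Comparison of the two rings} \label{sec:iso}

\subsection{The common recursion}

Let $\mathcal R$ be the free graded-commutative algebra on symbols
$z^k(\alpha)$ of degree $2k+\deg\alpha$, where $k\ge0$ and the symbol
is linear in $\alpha\in A$. We have graded algebra homomorphisms
\[
 \gamma_n:\mathcal R\to H_n,\quad z^k(\alpha)\mapsto G^k(\alpha,n),
 \qquad
 \omega_n:\mathcal R\to C_n,\quad z^k(\alpha)\mapsto O^k(\alpha,n).
\]
We use the same letters for their tensor products with the identity
of $A$.

\begin{proposition} \label{prop:common}
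Let $P\in\mathcal R$.
\begin{enumerate}
\item[(i)] For every $k\ge0$ there is an element
$P_k\in\mathcal R\otimes A$ such that, for all $n$,
\[
 \ff_k(\gamma_{n+1}P)=\gamma_nP_k\qquad\text{and}\qquad
 \ff_k(\omega_{n+1}P)=\omega_nP_k.
\]
\item[(ii)] For all $n$ we have $\int\gamma_nP=\int\omega_nP$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Substitute $z^i(\alpha)\otimes1+Y^i(1\otimes\alpha)$ for each
generator $z^i(\alpha)$ in $P$, and write the result as
$\sum_jQ_jY^j$ with $Q_j\in\mathcal R\otimes A$. By (\ref{hilb:pull})
and (\ref{orb:pull}),
\[
 \psi^*\gamma_{n+1}P=\sum_j\sigma^*(\gamma_nQ_j)\,y^j,\qquad
 \omega_{n+1}P=\sum_j(\omega_nQ_j)\,y_{n+1}^j.
\]
By Poincar\'e duality on $X$, there is a unique $\mathbf z^i\in
\mathcal R\otimes A$ such that
$(1\otimes\int)(\mathbf z^i\cdot(1\otimes\alpha))=z^i(\alpha)$ for
all $\alpha$. It satisfies $\gamma_n\mathbf z^i=\mathbf G^i$ and
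$\omega_n\mathbf z^i=\mathbf O^i$. Define $s_j\in\mathcal R\otimes A$
by $\sum_js_ju^{-j}=\exp(-\sum_i\kappa_i\mathbf z^i)$. Then
(\ref{hilb:push}) and (\ref{orb:push}) say that
$\sigma_*(y^j)=\gamma_ns_j$ and $T(y_{n+1}^j)=\omega_ns_j$. So we may
take $P_k=\sum_jQ_js_{j+k}$.

(ii) For $n=0$, both $\gamma_0$ and $\omega_0$ send all generators to
zero. By (\ref{eq:adjoint}), we have $(n+1)\int w=\int\ff_0(w)$ for
$w$ in either $H_{n+1}$ or $C_{n+1}$. So the claim follows from (i)
by induction on $n$.
\end{proof}

\subsection{The isomorphism theorem}

\begin{theorem} \label{th:main}
Let $X$ be a smooth projective surface whose canonical class is
numerically trivial, and give $\orbsym$ the signed product. For every
$n$, the rule
\[
 \fp_{-\la_1}(\alpha_1)\cdots\fp_{-\la_l}(\alpha_l)\vac\longmapsto
 \fa_{-\la_1}(\alpha_1)\cdots\fa_{-\la_l}(\alpha_l)\vac
\]
defines an isomorphism of graded $\Q$-algebras
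$\Theta_n:\orbsym\to H^*(\Xn)$. It preserves integrals and sends
$O^k(\alpha,n)$ to $G^k(\alpha,n)$.
\end{theorem}

\begin{proof}
We first construct a ring isomorphism. By Proposition~\ref{orb:gen},
$\omega_n$ is surjective. If $\gamma_nP=0$, then
Proposition~\ref{prop:common}(ii) gives
\[
 \int\omega_nP\cdot\omega_nP'=\int\gamma_n(PP')=0
 \qquad\text{for all }P'\in\mathcal R,
\]
so $\omega_nP=0$ by (B4). Thus $\ker\gamma_n\subset\ker\omega_n$, and
\[
 \dim H_n\ge\dim\mathcal R/\ker\gamma_n
 \ge\dim\mathcal R/\ker\omega_n=\dim C_n.
\]
By (\ref{eq:dim}), both inequalities are equalities. So $\gamma_n$ is
surjective and has the same kernel as $\omega_n$. We obtain an
isomorphism of graded algebras
\[
 \Theta_n:C_n\to H_n,\qquad \omega_nP\mapsto\gamma_nP.
\]
It preserves integrals and sends $O^k(\alpha,n)$ to $G^k(\alpha,n)$.

It remains to show that $D_\la=\Theta_n\fp_\la-\fa_\la$ vanishes for
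every composition $\la$ of $n$. Proposition~\ref{prop:common}(i) says
that $\ff_k\Theta_{n+1}=(\Theta_n\otimes1)\ff_k$. The maps $\Theta_n$
preserve the nondegenerate pairings, so taking adjoints by
(\ref{eq:adjoint}) gives
\[
 \Theta_{n+1}\fe_k=\fe_k(\Theta_n\otimes1).
\]
We argue by induction on $n$, the case $n=0$ being trivial. Suppose
that $D_\la=0$ for all compositions $\la$ of $n$. Then
Propositions~\ref{hilb:add} and~\ref{orb:add} give
\[
 D_{(\la,1)}=0,\qquad \sum_i\la_i\,D_{\la+\epsilon_i}=0.
\]
Let $\mu=(\mu_1,\dots,\mu_l)$ be a composition of $n+1$. We show that
$D_\mu=0$ by induction on its last part $\mu_l$. If $\mu_l=1$, this
is the first identity. Otherwise write $\mu=\la+\epsilon_l$ and use
the second. For $i<l$ the composition $\la+\epsilon_i$ has last part
$\mu_l-1$, so its term vanishes. What is left is $\la_lD_\mu=0$.
\end{proof}

\begin{corollary} \label{cor:complex}
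For the same surfaces $X$, give $H^*_{\mathrm{orb}}(X^n/S_n;\C)$ the
unsigned product $\circ$ of Chen and Ruan. Then the rule
\[
 \sqrt{-1}^{\;n-l}\,
 \fp_{-\la_1}(\alpha_1)\cdots\fp_{-\la_l}(\alpha_l)\vac\longmapsto
 \fa_{-\la_1}(\alpha_1)\cdots\fa_{-\la_l}(\alpha_l)\vac
\]
defines an isomorphism of graded $\C$-algebras
$H^*_{\mathrm{orb}}(X^n/S_n;\C)\to H^*(\Xn;\C)$.
\end{corollary}

\begin{proof}
We rescale as in \cite{QW}. By the definition of the signs, the
$S_n$-equivariant map $\nu(a_g)=\sqrt{-1}^{\,|g|}a_g$ satisfies
$\nu(a_gb_h)=\nu(a_g)\circ\nu(b_h)$. The map in the statement is
$\Theta_n\nu^{-1}$.
\end{proof}

\begin{remark}
The proof shows that the classes $G^k(\alpha,n)$ with $k<n$ generate
$H^*(\Xn)$, and that the Nakajima classes span it. So for these
surfaces the corresponding results of \cite{LQW} and \cite{Nak, Gro}
are recovered along the way.
\end{remark}

\section{Further questions} \label{sec:open}

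{\bf Question $1$.} When $K\ne0$, formula (\ref{hilb:push}) acquires
terms involving $K$, while (\ref{orb:push}) does not change. Can one
show directly that the quantum corrected product on $H^*(\Xn)$ obeys
the orbifold recursion? This would give a short proof of the ring
isomorphisms in \cite{LQ, Nes}.

\medskip
{\bf Question $2$.} Is there a similar recursion which compares the
wreath product orbifolds of a surface with a symplectic action of a
finite group and the Hilbert schemes of the minimal resolution of the
quotient surface?

\medskip
Table~\ref{tab} collects the objects matched in the proof. It
supplements the dictionary of \cite{QW}.

\begin{table}[ht]
\caption{The two recursions} \label{tab}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
 Hilbert schemes & Symmetric products \\ \hline\hline
 pullbacks $\psi^*$ and $\sigma^*$ & inclusions into $B_{n+1}$ \\ \hline
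 pushforward $\sigma_*$ & projection $T$ \\ \hline
 pushforward $\psi_*$ & induction from $S_n$ to $S_{n+1}$ \\ \hline
 exceptional divisor $E$
   & Jucys--Murphy element $\sum_{j\le n}t_{j,n+1}$ \\ \hline
 Segre classes (\ref{eq:segre})
   & resolvent formula (\ref{eq:kerov}) \\ \hline
 length of a subscheme at a point & length of a cycle \\ \hline
\end{tabular}
\end{table}

\end{document}
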